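# Critical scaling and large-deviation tails of minimum-energy paths on a disordered hierarchical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze rigorously the minimum-energy path problem with Gaussian edge energies of either sign on the Wheatstone-bridge hierarchical lattice, which Melchert and Hartmann studied numerically. We prove that a unique critical point separates the short-path and long-path phases. At this point the fluctuation exponent $\Omega$ and the fractal dimension $d_f$ lie strictly between their trivial bounds. We determine the critical negative-energy tail to leading logarithmic order, uniformly in the system size. Its exponent is $1/(1-\Omega/\log_23)$, strictly smaller than the accepted value $1/(1-\Omega/d_f)$, and no limit law is of Tracy–Widom type. We also prove the scaling relation $1/\nu=d_f-\Omega$ and construct a critical fixed point of the decimation map. The results are unconditional finite-size estimates that do not presuppose the existence of exponents.

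## I. Introduction

When the edges of a graph carry energies of either sign, a detour can lower the energy of a path. Decreasing the mean edge energy then drives the optimal self-avoiding path from a short to a long shape. This transition is central to negative-weight percolation [1].

Melchert and Hartmann [2] simulated it on the Wheatstone-bridge lattice. At the critical point they found that the mean length grows with the linear size $L$ as $L^{d_f}$, with $d_f=1.158(1)$. The energy fluctuations grow as $L^\Omega$, with $\Omega=0.347(5)$. They fitted the negative-energy tail to a Tracy–Widom-like form $\exp(-c|x|^\eta)$, obtained $\eta=1.42(2)$, and concluded that

$$\eta=\frac1{1-\Omega/d_f}.\tag{1}$$

They credit this relation to Le Doussal and Machta [3].

For directed polymers on diamond lattices [4], where all paths have the same length, Monthus and Garel [5] derived the analogous relation from an assumed scaling form. Rigorous work on signed energies covers slightly negative weights on $\mathbb Z^d$ [6] and sparse random graphs [7]. Scaling relations for Bernoulli percolation on hierarchical lattices are proved in [8]. We know of no rigorous treatment of the critical point of the present model.

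Here we establish the transition and its scaling laws, and we show that Eq. (1) fails at the critical point. The tail is governed by the longest available path, whose dimension is $\log_23$, and the typical path has a strictly smaller dimension.

We do not prove that the rescaled critical energy converges in law. As in Kesten's work on percolation [9], the results for Gaussian disorder are therefore up-to-constant relations between observables. The main tool is Ehrhard's inequality [10], used for convex functions of Gaussian vectors in the manner of Paouris and Valettas [11].

Section II defines the model and gives bounds that hold at every scale. Section III treats the critical point, the path length, the energy distribution, the critical window and the fixed point. Section IV concludes.

## II. Model and Method

### A. The decimation map

The graph $G_0$ is a single edge. The graph $G_{n+1}$ consists of five copies of $G_n$, called level-$n$ *blocks*, arranged as a Wheatstone bridge. Its terminals are joined by the four *routes* $(1,2)$, $(3,4)$, $(1,5,4)$ and $(3,5,2)$, where block 5 is the bridge. The linear size of $G_n$ is $L=2^n$.

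The edge energies are independent Gaussians with mean $\mu$ and variance 1. Let $E_n$ be the minimal energy of a simple path between the terminals, and $N_n$ the length of that path. Put

$$\bar E_n=\mathbb EE_n,\qquad \sigma_n^2=\operatorname{var}E_n,\qquad \ell_n=\mathbb EN_n .$$

We work with the *gain* $X_n=-E_n$. Then $X_{n+1}=TX_n$ in law, where $TX=F(X^{(1)},\dots,X^{(5)})$ for independent copies of $X$, and

$$\begin{aligned}F(x)&=\max\{x_1+x_2,\ x_3+x_4,\ x_1+x_5+x_4,\ x_3+x_5+x_2\}\\&=\tfrac12(x_1+\dots+x_4)+\max\{\tfrac12|\alpha+\beta|,\ x_5+\tfrac12|\alpha-\beta|\}.\end{aligned}$$

Here $\alpha=x_1-x_3$ and $\beta=x_2-x_4$. Let $\chi_e$ be the indicator that the best route uses block $e$. The letters $c,C$ denote positive constants that do not depend on the level, and $f\asymp g$ means $cg\le f\le Cg$.

Write $m=\mathbb EX$, $D=\mathbb E|X^{(1)}-X^{(2)}|$ and $M(\theta)=\mathbb Ee^{\theta X}$ for $\theta\ge0$. Then

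$$m(TX)\ge2m+\mathbb EX_++\tfrac12D,\tag{2}$$

$$\max(M^2,M^3)\le M_{TX}\le2M^2+2M^3,\tag{3}$$

$$TX-m(TX)\le\textstyle\sum_e(X^{(e)}-m)_+.\tag{4}$$

For (2), choose between the two terms of the last maximum according to the sign of $x_5$, and use $\mathbb E|\alpha\pm\beta|\ge D$. For (3), compare with the individual routes. For (4), use Jensen's inequality $m(TX)\ge F(m,\dots,m)$.

### B. An invariant family of distributions

Let $Z$ be standard normal, with distribution function $\Phi$. Let $\mathcal C$ be the set of square-integrable laws of the form $h(Z)$, with $h$ convex, nondecreasing and nonconstant.

Ehrhard's inequality states that, for a standard Gaussian measure $\gamma$, convex sets $A,B$ and $0\le t\le1$,

$$\Phi^{-1}\gamma(tA+(1-t)B)\ge t\,\Phi^{-1}\gamma(A)+(1-t)\,\Phi^{-1}\gamma(B).$$

Applied to sublevel sets, it shows that a convex function of a Gaussian vector has the law $h(Z)$ with $h$ convex and nondecreasing [11]. Since $F$ is convex and nondecreasing, $T$ preserves $\mathcal C$.

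We measure the width of $X=h(Z)$ by

$$s=\mathbb E[Zh(Z)]=\mathbb Eh'(Z).$$

By the rearrangement inequality, $s$ is the maximum of $\mathbb E[XW]$ over couplings with a standard normal $W$. Hence $s\le\sigma$ and $|s(X)-s(Y)|\le\|X-Y\|_2$. Also,

$$D=2\int h'\,\Phi(1-\Phi)\,dz\le Cs.\tag{5}$$

**Lemma 1.** There is $\lambda_0>1$ such that $s(TX)\ge\lambda_0s(X)$ for all $X\in\mathcal C$.

*Proof.* By approximation we may take $h$ strictly increasing, so that ties have probability zero. Let $f=F(h(Z_1),\dots,h(Z_5))$. We test $f$ against two independent standard normal variables.

The first is $W_1=\frac12(Z_1+\dots+Z_4)$. The function $g(z)=\mathbb P(\chi_1=1\mid Z_1=z)$ is nondecreasing. Its mean is $1/2$, because the four side blocks are equivalent and each route uses two of them. Gaussian integration by parts and Chebyshev's association inequality give

$$\mathbb E[fW_1]=2\,\mathbb E[g(Z)h'(Z)]\ge s .$$

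Block 1 is used whenever $x_1-x_3>|x_2-x_4|$. By convexity of $h$, this holds if $Z_1=z>0$ and $|Z_2|,|Z_3|,|Z_4|\le z/4$. So $g\ge3/4$ beyond an absolute $z_0$. Since $D\ge ch'(z_0)$ by (5), we also get

$$\mathbb E[fW_1]\ge\tfrac32\,(s-h'(z_0))\ge\tfrac32\,(s-C_0D).$$

For the second variable, let $R=|(Z_1-Z_3,\,Z_2-Z_4)|$, and let $W_2$ be the increasing function of $R$ that is standard normal. The function $\bar f(r)=\mathbb E[f\mid R=r]$ is an average of even convex functions of $r$. Therefore $(\bar f(r)-\bar f(0))/r$ is nondecreasing. The association inequality, under the law biased by $R$, yields

$$\mathbb E[fW_2]\ge c_0\,(\mathbb Ef-\bar f(0)),\qquad c_0=\mathbb E[RW_2]/\mathbb ER>0.$$

Now $\bar f(0)=2\mathbb Eh(Z/\sqrt2)+\mathbb EX_+\le2m+\mathbb EX_+$. By (2), $\mathbb E[fW_2]\ge c_0D/2$.

Testing against unit combinations of $W_1$ and $W_2$ gives $s(TX)^2\ge\mathbb E[fW_1]^2+\mathbb E[fW_2]^2$. If $C_0D\le s/6$, the first term is at least $(5s/4)^2$. Otherwise the sum is at least $(1+c)s^2$. ∎

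Define

$$a(X)=\inf\{a>0:\ \mathbb Ee^{(X-m)_+/a}\le2\},\qquad \mathcal K=\{X\in\mathcal C:\ a\le Ks\}.$$

**Lemma 2.** For a large absolute constant $K$, the family $\mathcal K$ contains the Gaussian laws and is preserved by $T$. Uniformly for $X\in\mathcal K$,

$$\mathbb Ee^{(m-X)/s}\le C,\qquad\|X-m\|_q\le C_qs,\qquad\sigma\asymp D\asymp s\asymp s(TX),$$

$$\mathbb P(X\le m)\ge\tfrac12,\qquad\mathbb P(X\ge m+ts)\ge c(t)>0\quad\text{for every }t.$$

*Proof.* By (4), $a(TX)\le b$ whenever $\mathbb Ee^{(X-m)_+/b}\le2^{1/5}$. By Jensen's inequality this holds for $b=5a$.

It also holds for $b=\lambda_0a$ if $s/a$ is below an absolute constant $\epsilon_0$. To see this, put $V=(X-m)_+/a$ and use

$$e^{V/\lambda_0}-1\le\epsilon e^V+C_\epsilon V,\qquad\mathbb Ee^V\le2,\qquad\mathbb EV\le Cs/a .$$

Thus $a(TX)\le\max(\lambda_0a,\,5s/\epsilon_0)$. Invariance follows from Lemma 1 when $K\ge5/\epsilon_0$.

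Convexity gives $h(z)\ge h(0)+h'(0)z$, with $0\le h'(0)\le2s$. Since $h(0)$ is a median, $0\le m-h(0)\le D\le Cs$. This proves the lower-tail and moment bounds, and $\mathbb P(X\le m)\ge\frac12$. The bound $s(TX)\le Cs$ follows because $F$ is Lipschitz.

Interpolating $\sigma\ge s$ between $L^1$ and $L^4$ gives $\mathbb E|X-m|\ge cs$, so $D\asymp s$. It also gives $h(z_1)\ge m+cs\ge h(0)+cs$ for an absolute $z_1>0$. By convexity $h(z)\ge h(0)+cs\,z/z_1$ for $z\ge z_1$, which proves the last bound. ∎

From now on the edge gain $X_0$ has a law in $\mathcal K$. A subscript $n$ refers to $X_n=T^nX_0$, and $\psi_n=\ln M_n$. A superscript $\delta$ means that $\delta$ has been added to every edge gain. Comparing the two optimal paths gives, for either sign of $\delta$,

$$\delta N_n\le X_n^\delta-X_n\le\delta N_n^\delta.\tag{6}$$

## III. Results

### A. Location of the critical point

**Theorem 1.** There is a unique $\mu_c\in(0,\sqrt{2\ln3})$ with the following properties.

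1. For $\mu>\mu_c$, $2^{-n}\bar E_n\to e_+(\mu)\in(0,\infty)$ and $\ell_n\asymp2^n$.
2. For $\mu<\mu_c$, $-3^{-n}\bar E_n\to e_-(\mu)\in(0,\infty)$ and $\ell_n\asymp3^n$.
3. For $\mu=\mu_c$, $\bar E_n>0$ and $\bar E_n\asymp\sigma_n$. There are $1<\lambda_0\le\lambda_1<2$ such that $c\lambda_0^k\le\sigma_{n+k}/\sigma_n\le C\lambda_1^k$ for all $n,k\ge0$.

*Proof.* We argue for any $X_0\in\mathcal K$. By (2), both $2^{-n}m_n$ and $3^{-n}m_n$ are nondecreasing. So if some $m_n>0$, then $m_j\to+\infty$.

If some $M_n(\theta)\le1/3$, then (3) gives $\frac83M_{n+k}\le(8/9)^{2^k}$, and hence

$$m_{n+k}\le-c2^k.\tag{7}$$

This happens whenever $m_n<-K_1s_n$, where $K_1=K\ln6$: take $\theta=1/(Ks_n)$.

Call $X_0$ *critical* if $-K_1s_n\le m_n\le0$ for all $n$. The shifts $\delta$ for which some $m_n^\delta>0$ form a nonempty open set. So do those for which some $m_n^\delta<-K_1s_n^\delta$. The two sets are disjoint, so a critical shift exists.

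For a critical law, (2) and Lemma 2 give $|m_{n+1}|\le2|m_n|-cs_n$. Therefore

$$|m_n|\asymp s_n\asymp\sigma_n,\qquad|m_{n+1}|\le\lambda_1|m_n|\quad\text{with }\lambda_1<2.\tag{8}$$

Together with Lemma 1 this proves item 3. Comparison with (7) also shows that

$$M_n(\theta)>1/3\quad\text{for all }n\text{ and }\theta\ge0\text{ at criticality.}\tag{9}$$

Now shift a critical law by $\delta\ne0$. By (6), $m_n^\delta-m_n$ has the sign of $\delta$ and modulus at least $2^n|\delta|$, whereas $m_n=o(2^n)$. So the critical shift is unique, and the monotone limits in items 1 and 2 have the stated signs. The second limit is finite because (3) gives

$$(\psi_{n+1})_+\le3(\psi_n)_++\ln4.\tag{10}$$

The bounds on the lengths follow from the right inequality in (6) and $2^n\le N_n\le3^n$. Finally, $m_1>0$ at $\mu=0$, and $\min_\theta M_0=1/3$ at $\mu=\sqrt{2\ln3}$. ∎

Item 3 shows that the critical mean energy does not vanish. It grows like the fluctuations. The mean-energy exponent $d_E=0.3496(2)$, which Ref. [2] regards as an artifact, is thus a second measurement of $\Omega$.

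Call an edge law *regular* if it has no atoms and $M_0(\theta)<\infty$ for all $\theta>0$. Theorems 2 and 3 hold for every regular critical law in $\mathcal K$, in particular for the Gaussian at $\mu_c$.

### B. Non-trivial scaling of the path length

Let $\ell_{k,n}$ be the mean number of level-$k$ blocks used by the optimal path in $G_n$. Thus $\ell_{0,n}=\ell_n$ and $2\le\ell_{k,n}/\ell_{k+1,n}\le3$.

**Theorem 2.** At criticality, $(2+c)^n\le\ell_n\le(3-c)^n$. Moreover, for $k\le n$,

$$\ell_n\ge c\,\ell_k\,\ell_{k,n}\ge c\,2^{n-k}\ell_k.\tag{11}$$

For the proof, define the nondecreasing function

$$w_{k,n}(y)=\sum_{b}\mathbb P(b\text{ is used}\mid\text{the gain of }b\text{ is }y),$$

where $b$ runs over the level-$k$ blocks of $G_n$. Whether a block is used depends on its interior only through its gain. So for any functional $Y$ of a block,

$$\mathbb E\sum_{b\text{ used}}Y_b=\mathbb E[w_{k,n}(X_k)\,Y].\tag{12}$$

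In particular $\mathbb Ew_{k,n}(X_k)=\ell_{k,n}$. We also have $w_{n,n}=1$ and

$$w_{k,n}(y)=\sum_{e=1}^5\mathbb E\big[\chi_e\,w_{k+1,n}(X_{k+1})\mid X_k^{(e)}=y\big].\tag{13}$$

**Lemma 3.** Let $X_0\in\mathcal K$ have no atoms; it need not be critical. Put $V_k(y)=(y-m_k)_+/s_k$. There are absolute constants $p,C,t_0$ such that:

- (a) $w_{k,n}\le C\ell_{k,n}(1+V_k)^p$.
- (b) $w_{k,n}\ge\frac12\ell_{k,n}$ where $V_k\ge t_0$.
- (c) If $|m_k|\le As_k$, then $w_{k,n}(y)\ge c(t,A)\,\ell_{k,n}$ for $y\ge m_k-ts_k$.

*Proof.* Choose $p$ with $5\lambda_0^{-p}<1$. Suppose (a) holds at level $k+1$ with constant $C$. By (13), (4), Lemma 1 and Minkowski's inequality,

$$w_{k,n}(y)\le5C\ell_{k,n}\lambda_0^{-p}\,(V_k(y)+C_p)^p .$$

This is at most $C\ell_{k,n}(1+V_k(y))^p$ once $V_k(y)\ge t_1$, for an absolute $t_1$. If $V_k(y)\le t_1$, monotonicity and Lemma 2 give $w_{k,n}(y)\le\ell_{k,n}/c(t_1)$. So downward induction proves (a) with $C=1/c(t_1)$.

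By (a), the region $V_k>t_0$ contributes at most half of $\mathbb Ew_{k,n}(X_k)$ if $t_0$ is large. Monotonicity then gives (b).

Call a level-$k$ block *good* if its gain satisfies $V_k\ge t_0$. Let block 1 have gain $y\ge m_k-ts_k$. Require the gains of blocks 2 and 3 to lie within $Cs_k$ of $m_k$, and those of blocks 4 and 5 to exceed $m_k+t's_k$. For $t'$ large in terms of $t$ and $A$, route $(1,5,4)$ is best and the parent block is good. Hence

$$\mathbb P\big(\chi_1=\chi_5=1,\ \text{parent good}\mid X_k^{(1)}=y\big)\ge c(t,A).\tag{14}$$

Now (b) and (13) give (c). ∎

*Proof of Theorem 2.* By (12), $\ell_{k,n}=\mathbb E[w_{k+1,n}(X_{k+1})(2+\chi_5)]$. By (8) and (14), the event that the parent is good and $\chi_5=1$ has probability at least $c$. So does the event that it is good and $\chi_5=0$: make blocks 1 and 2 large and keep the others within $Cs_k$ of $m_k$. Lemma 3(b) gives

$$2+c\le\ell_{k,n}/\ell_{k+1,n}\le3-c,$$

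which proves the first claim.

For (11), put

$$A_k(t)=\mathbb E[N_k;\ X_k\ge m_k-ts_k],\qquad B_k=\mathbb E[N_k;\ \text{good}].$$

By (14), $B_{k+1}\ge c(t)A_k(t)$. In particular $B_{k+1}\ge c(0)B_k$.

Each of the five sub-blocks is avoided by some two-block route. If $X_k<m_k-ts_k$, that route also has gain below $m_k-ts_k$. This event is independent of the avoided sub-block and has probability at most $C/t^2$. Thus $\ell_k\le A_k(t)+Ct^{-2}\ell_{k-1}$, and

$$\frac{\ell_k}{B_{k+1}}\le\frac1{c(t)}+\frac{C}{c(0)\,t^2}\,\frac{\ell_{k-1}}{B_k}.$$

Fixing $t$ large gives $\ell_k\le CB_{k+1}$ for all $k$. For $k<n$, (12) and Lemma 3(b) now yield $\ell_n\ge\frac12\ell_{k+1,n}B_{k+1}\ge c\,\ell_{k,n}\ell_k$. ∎

### C. Tails of the ground-state energy distribution

**Theorem 3.** At criticality the following hold.

(a) There are a convex function $J$ and $u_*>0$ such that, for all $n$ and $0\le x\le u_*3^n$,

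$$H\le-\ln\mathbb P(E_n\le-x)\le H+C(1+H^{2/3}),\qquad H=3^nJ(3^{-n}x).$$

For large $j$, $J(u)\asymp3^{-j}$ whenever $u\asymp3^{-j}\sigma_j$.

(b) For all $0\le k\le n$,

$$e^{-4^k}\le\mathbb P(E_n\ge2^k\bar E_{n-k})\le e^{-c4^k}.$$

*Proof of (a).* By (3) and (9), $3\psi_n\le\psi_{n+1}\le3\psi_n+\ln8$. Hence $3^{-n}\psi_n$ increases to a convex function $\Psi$ with $\Psi(0)=0$. With $\kappa=\frac12\ln8$,

$$3^n\Psi(\theta)-\kappa\le\psi_n(\theta)\le3^n\Psi(\theta)\quad\text{for all }n\text{ and }\theta\ge0.\tag{15}$$

Set $J(u)=\sup_{\theta\ge0}\,(\theta u-\Psi(\theta))$. Chernoff's bound gives $\mathbb P(X_n\ge x)\le e^{-H}$.

*Size of $J$.* We have $\psi_j(1/(Ks_j))\le\ln2$. Also $\mathbb P(X_j\ge s_j)\ge c$, so $\psi_j(C/s_j)\ge1$ for large $C$. By (15) and $\lambda_0^r\le s_{j+r}/s_j\le C2^r$, it follows that

$$\Psi(t/s_j)\asymp3^{-j}\quad\text{for each fixed }t>0.$$

Given a small $u>0$, let $j$ be the largest index with $3^{-j}s_j\ge u$. Then $u\asymp3^{-j}s_j$. Taking $\theta=1/s_{j+r}$ gives $J(u)\ge(c2^{-r}-C3^{-r})3^{-j}$, which is at least $c3^{-j}$ for a fixed large $r$.

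For $\theta_*=1/s_{j-r}$ we have $2u\theta_*-\Psi(\theta_*)\le(C2^r-c3^r)3^{-j}$. Fix $r$ large. Concavity gives

$$2u\theta-\Psi(\theta)\le-3^{-j}\quad\text{for all }\theta\ge\theta_*.\tag{16}$$

Thus $J(u)\le u\theta_*\le C3^{-j}$, and so $J(u)\asymp u\theta_*\asymp3^{-j}$. Changing $u$ by a bounded factor changes $j$ by a bounded amount.

*Lower bound on the probability.* Let $x=3^nu$, so that $H\asymp3^{n-j}$. If $x=0$ or $n-j$ is bounded above, then $x\le Cs_n$, and the probability is at least $c$ by Lemma 2. Otherwise put

$$k=\lfloor2(n-j)/3\rfloor,\qquad i=n-k,\qquad Q=3^k\asymp H^{2/3}.$$

Following a longest path through the top $k$ levels gives $X_n\ge S$, where $S$ is a sum of $Q$ independent copies of $X_i$. We bound $\mathbb P(S\ge x)$ by Cramér's change of measure.

Let $\epsilon=C_1Q^{-1/2}\le1$, and choose $\theta>0$ with $\psi_i'(\theta)=(1+\epsilon)3^iu$. Then $(1+\epsilon)3^iu\theta-\psi_i(\theta)\ge0$. Since $i-j$ is large, (15) and (16) force $\theta<\theta_*$.

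Put $t=1/(3^iu)\le\theta_*$. By convexity, (9) and (15),

$$\psi_i(\theta+t)-\psi_i(\theta)\le t\psi_i'(2\theta_*)\le t\,\frac{\psi_i(3\theta_*)+\ln3}{\theta_*}\le C .$$

Under the law tilted by $e^{\theta X_i}$, the positive part of $X_i$ therefore has second moment at most $Ct^{-2}$. By (9), the negative part has second moment at most $3\mathbb EX_i^2\le C4^{i-j}s_j^2\le Ct^{-2}$.

The tilted sum $S$ thus has mean $(1+\epsilon)x$ and variance at most $Cx^2/Q$, with $C$ independent of $C_1$. For large $C_1$ it lies in $[x,(1+2\epsilon)x]$ with probability at least $\frac12$. Undoing the tilt,

$$\mathbb P(S\ge x)\ge\tfrac12e^{Q\psi_i(\theta)-(1+2\epsilon)\theta x}\ge\tfrac12e^{-H-\kappa Q-2\epsilon\theta_*x}.$$

Both $Q$ and $\epsilon\theta_*x$ are $O(H^{2/3})$. ∎

*Proof of (b).* Put $j=n-k$ and $q_i=\mathbb P(X_{j+i}\le2^im_j)$. We have $F\le2\max(x_1,\dots,x_4)+(x_5)_+$ and $\mathbb P(X_l\le0)\ge\frac12$ for every $l$. Therefore $q_{i+1}\ge q_i^4/2$ and $q_0\ge\frac12$, which gives $q_k\ge2^{-4^{k+1}/3}\ge e^{-4^k}$.

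Conversely, $G_k$ contains $2^k$ edge-disjoint paths of length $2^k$ between its terminals. If $X_n\le-C2^ks_j$, then each corresponding chain of level-$j$ blocks has at most this gain. For large $C$, Lemma 2 and (8) give

$$\mathbb P(X_n\le-C2^ks_{n-k})\le\big(e^{-C}\,\mathbb Ee^{-X_j/s_j}\big)^{4^k}\le e^{-4^k}.$$

By (8), there is a fixed $r$ such that $2^k|m_{n-k}|\ge C2^{k-r}s_{n-k+r}$ for $k\ge r$. Applying the last bound with $k-r$ in place of $k$ settles this case. For $k<r$, use $\mathbb P(X_n\le0)\le1-c$. ∎

By Theorem 3(a), a tail $\exp(-c|x|^\eta)$ corresponds to $J(u)\approx u^\eta$. Define the finite-size exponents

$$\Omega_n=\frac{\log_2\sigma_n}{n},\qquad d_n=\frac{\log_2\ell_n}{n},\qquad\eta_n=\frac{\ln J(3^{-n}\sigma_n)}{\ln(3^{-n}\sigma_n)}.$$

**Corollary.** At $\mu_c$ and for all large $n$, $c\le\Omega_n\le1-c$ and $1+c\le d_n\le\log_23-c$. Moreover,

$$\eta_n=\frac1{1-\Omega_n/\log_23}+O(1/n)\ \le\ \frac1{1-\Omega_n/d_n}-c.\tag{17}$$

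No subsequential limit of $(E_n-\bar E_n)/\sigma_n$ is an affine image of a Tracy–Widom law.

*Proof.* The bounds and (17) follow directly from Theorems 1–3.

Suppose a subsequential limit is continuous and has tail exponents $\eta_-$ for low energy and $\eta_+$ for high energy. Pass to a further subsequence along which $E_n/\sigma_n$ converges in law to $E_\infty$, and $\bar E_{n-k}/\sigma_n\to b_k$ for every $k$. Theorem 3 gives

$$-\ln\mathbb P(E_\infty\le-3^kb_k)\asymp3^k,\qquad-\ln\mathbb P(E_\infty\ge2^kb_k)\asymp4^k .$$

Computing $\lim_k(-\ln b_k)/k$ from each relation, we find

$$(1-1/\eta_-)\ln3=(1-2/\eta_+)\ln2 .$$

Every Tracy–Widom law has tail exponents $3/2$ and $3$ [12]. Neither assignment of these values satisfies the identity. ∎

### D. Width of the critical window

We return to Gaussian disorder. Quantities without a superscript are taken at $\mu_c$, and $\delta=\mu_c-\mu$. Let $\mu_n$ be the mean edge energy at which the mean ground-state energy of $G_n$ vanishes. This is the finite-size critical point used in Ref. [2].

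**Theorem 4.** We have $\mu_c-\mu_n\asymp\sigma_n/\ell_n$. For $\mu$ near $\mu_c$, let $n(\mu)$ be the largest $n$ with $|\delta|\ell_n\le\sigma_n$. Then, with $n=n(\mu)$,

$$e_+(\mu)\asymp2^{-n}\sigma_n\quad(\mu>\mu_c),\qquad e_-(\mu)\asymp3^{-n}\sigma_n\quad(\mu<\mu_c).$$

If $\Omega_n\to\Omega$ and $d_n\to d_f$, the correlation length $2^{n(\mu)}$ therefore has exponent $\nu=1/(d_f-\Omega)$. The densities $e_+$ and $e_-$ vanish with exponents $\nu(1-\Omega)$ and $\nu(\log_23-\Omega)$.

*Proof. Step 1: near-ties are rare.* We claim that, for $0<v<1$,

$$\sup_x\mathbb P(|X_k-x|\le vs_k)\le C\sqrt v.\tag{18}$$

Let $i=\lfloor\log_4(1/v)\rfloor$, and suppose first that $i\ge k$. Every path uses exactly $2^k$ of the $4^k$ edges that lie in no bridge block. So $X_k$ is a standard normal variable plus an independent one. Its density is bounded, and $vs_k\le Cv2^k\le C\sqrt v$.

If $i<k$, write $X_k=h(Z)$ and define $z_l$ by $h(z_l)=2^lm_{k-l}$. Theorem 3(b) gives $z_i-z_{i+1}\le C2^i$. By (2) and (8),

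$$h(z_i)-h(z_{i+1})\ge c2^is_{k-i-1}\ge cs_k .$$

Convexity gives $h'\ge c2^{-i}s_k$ on $[z_i,\infty)$. The probability in (18) is then at most $e^{-c4^i}+C2^iv\le C\sqrt v$.

*Step 2: linear response.* Let $\Delta_k=X_k^\delta-X_k$, which has the sign of $\delta$. We show that, for a small $\epsilon$, the condition $|\delta|\ell_n\le\epsilon s_n$ implies

$$\tfrac12|\delta|\ell_j\le\mathbb E|\Delta_j|\le\tfrac32|\delta|\ell_j,\qquad\|\Delta_j\|_3\le C|\delta|\ell_j\qquad(j\le n).\tag{19}$$

The case $j=0$ is clear. Assume (19) below $j$.

In a level-$(k+1)$ block put $U=\sum_e|\Delta_k^{(e)}|$, so that $|\Delta_{k+1}|\le U$. Expanding the cube and using $5<1.8^3$ gives

$$\|U\|_3\le1.8\|\Delta_k\|_3+C\,\mathbb E|\Delta_k| .$$

Iterating, and using only the assumed first-moment bounds and (11), we obtain $\|\Delta_k\|_3\le C|\delta|\ell_k$ for all $k\le j$. By (8) and (11),

$$\|\Delta_k\|_3/s_k\le C\epsilon\,(\lambda_1/2)^{n-k}.$$

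Let $\Gamma$ be the smallest difference between two unshifted route gains in the block. Then

$$\Delta_{k+1}=\sum_e\chi_e\Delta_k^{(e)}+Y_{k+1},\qquad0\le Y_{k+1}\le U\,\mathbf 1\{\Gamma\le U\}.$$

By (18) and Markov's inequality, $\mathbb P(\Gamma\le U)\le C\sqrt v+\|U\|_3/(vs_k)$. Choosing $v=(\|U\|_3/s_k)^{1/2}$ and applying Hölder's inequality,

$$\|Y_{k+1}\|_2\le C\|\Delta_k\|_3\,\big(\|\Delta_k\|_3/s_k\big)^{1/24}.$$

The difference $\Delta_j-\delta N_j$ is the sum of $Y$ over all used blocks of levels $1,\dots,j$. By (12), Lemma 3(a), the Cauchy–Schwarz inequality and (11),

$$0\le\mathbb E\Delta_j-\delta\ell_j\le C\sum_{k<j}\ell_{k+1,j}\,|\delta|\ell_k\,\big(\epsilon(\lambda_1/2)^{n-k}\big)^{1/24}\le C\epsilon^{1/24}|\delta|\ell_j .$$

For small $\epsilon$ this closes the induction.

*Step 3: conclusion.* Inequality (6) gives $\mu_c-\mu_n\le|m_n|/\ell_n$. By (19) and (8), $m_n^\delta<0$ when $\delta=cs_n/\ell_n$ with $c$ small. This proves the first claim.

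Now let $n$ be the largest level with $|\delta|\ell_n\le\epsilon s_n$. By (8) and (11), it differs from $n(\mu)$ by a bounded amount. Since $\ell_{n+1}\le5\ell_n$, we have $|\delta|\ell_n\asymp s_n$. For small $\epsilon$, (19) gives $s_n^\delta\asymp s_n$ and $|m_n^\delta|\le Cs_n$.

Let $\delta>0$. Applying (10) at $\theta=1/(Ks_n^\delta)$ gives $e_-\le C3^{-n}s_n$. Conversely, (6), (8) and (11) give

$$m_{n+r}^\delta\ge(c2^r-C\lambda_1^r)s_n\ge s_n$$

for a fixed large $r$. Hence $e_-\ge c3^{-n}s_n$.

Let $\delta<0$. Monotonicity of $2^{-j}m_j^\delta$ gives $e_+\le C2^{-n}s_n$. By (19) and Hölder's inequality, $\mathbb E[|\Delta_n|;\,X_n^\delta\ge m_n^\delta-ts_n^\delta]\ge cs_n$ for a fixed large $t$. Use the shifted optimal path as a trial path for the unshifted problem. Lemma 3(c) then gives, for every $r$,

$$-m_{n+r}^\delta\ge\mathbb E|\Delta_{n+r}|\ge\mathbb E\big[w^\delta_{n,n+r}(X_n^\delta)\,|\Delta_n|\big]\ge c2^rs_n .$$

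Hence $e_+\ge c2^{-n}s_n$. ∎

### E. A critical fixed point

**Theorem 5.** There is a regular critical law $X^*\in\mathcal K$ with $TX^*=2^\Omega X^*$ in law, for some $0<\Omega<1$. With any such edge law, $d_f=\lim d_n$ exists and $1<d_f<\log_23$. For $E^*=-X^*$ and $x\to\infty$,

$$-\ln\mathbb P(E^*\le-x)=x^\eta\,\Theta(\ln x)+O(x^{2\eta/3}),\qquad\eta=\frac1{1-\Omega/\log_23},$$

$$-\ln\mathbb P(E^*\ge x)\asymp x^{2/(1-\Omega)},$$

where $\Theta$ is positive, continuous and periodic. If $(E_n-\bar E_n)/\sigma_n$ converges in law in the critical Gaussian model, its limit is such an $E^*$, standardized.

*Proof.* Let $\mathcal K_1$ be the set of functions $h$ that represent laws in $\mathcal K$ with $m=0$ and $s=1$. It is convex, because $s$ is linear and $a$ is convex in $h$. It is compact in Gaussian $L^2$, by Helly's theorem, the moment bounds and Fatou's lemma.

The critical shift $\delta(h)\in[-K_1,0]$ is unique and is defined by closed conditions. It is therefore continuous in $h$. Map $h$ to $T(h+\delta(h))$, centered and divided by its width $\lambda$. This is a continuous map of $\mathcal K_1$ into itself, so Schauder's theorem provides a fixed point.

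At the fixed point, $T(h+\delta(h))=\lambda h+m'$ is again critical. Uniqueness of the critical shift gives $m'=\lambda\delta(h)$. Thus $X^*=h(Z)+\delta(h)$ satisfies $TX^*=\lambda X^*$. By Lemma 1 and (8), $1<\lambda<2$. Put $\Omega=\log_2\lambda$.

By (3), $M(\lambda\theta)\le2M(\theta)^2+2M(\theta)^3$, so all exponential moments are finite. The lower bound in Theorem 3(b) did not use regularity, and it shows that $h$ is unbounded below. Being convex and nondecreasing, $h$ is then strictly increasing. So $X^*$ is regular.

Scale invariance gives $\ell_{k,n}=\ell_{n-k}$. By (11) and Fekete's lemma, $d_f$ exists, and Theorem 2 bounds it. Scale invariance also gives $\Psi(\lambda\theta)=3\Psi(\theta)$, and hence $J(\lambda u/3)=J(u)/3$. Therefore $J(u)=u^\eta\Theta(\ln u)$, with $\eta=\ln3/\ln(3/\lambda)$ and $\Theta$ of period $\ln(3/\lambda)$. Both tail estimates follow from Theorem 3 applied to $X_n=\lambda^nX^*$.

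Finally, if the rescaled Gaussian-model laws converge, their representatives converge in $\mathcal K_1$. By continuity the limit is a fixed point of the map above. ∎

## IV. Conclusions

The minimum-energy path on the Wheatstone-bridge lattice has a single critical point, where its length and energy scale non-trivially. The negative-energy tail there is governed by paths of dimension $\log_23$, although typical paths are shorter. As a result, Eq. (1) has to be replaced by Eq. (17). The two formulas coincide in the long-path phase, where $d_f=\log_23$.

The estimate $\Omega=0.347(5)$ of Ref. [2] now implies $\eta=1.280(5)$, against the fitted value $1.42(2)$. That fit extends to ten standard deviations. By Theorem 3 this corresponds to only about three decimation steps, so a preasymptotic effect is a plausible cause.

The estimates of $d_f$ and $\Omega$ also imply $1/\nu=0.811(5)$. This lies between the shift exponents $0.76(2)$ and $0.866(4)$ reported in Ref. [2], and the discrepancy points to systematic errors in at least one of these estimates.

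It remains open whether the critical fixed point is unique and whether the Gaussian model converges to it. Theorems 1–4 and the failure of Eq. (1) do not depend on the answer.
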